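\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\zt{\zeta}
\def\zts{\zeta^{\star}}
\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\A{\mathcal A}
\def\W{\mathcal W}
\def\bb{\mathbf b}
\def\mm{\mathbf m}
\def\<{\langle}
\def\>{\rangle}
\begin{document}
\title{Integral generators for mod $p$ multiple harmonic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hoffman found generators for the multiple harmonic sums mod $p$ of weight $n\le 9$, valid for $p>n+1$, and conjectured that the number needed is always the Padovan number $P_n$. Seki has given $P_n$ generators valid for sufficiently large $p$. We show that the $P_n$ sums with exponent strings $(1,k_1,\dots,k_s,2)$, $k_i\in\{2,3\}$, generate with odd denominators, which Seki's generators do not, and we give an explicit condition on $p$ under which the congruences hold. We deduce that at most $(n+1)P_n$ sums generate for all regular primes $p>n+1$ at once, while $P_n$ integral combinations of sums generate for all primes $p>n+1$. We also find explicit multiplicative generators in every weight.
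\end{abstract}

\section{Introduction}
For a prime $p$ and a composition $I=(i_1,\dots,i_k)$ of weight $|I|=i_1+\dots+i_k$, let
\[
\zt_{p-1}(I)=\sum_{p>n_1>\dots>n_k\ge1}\frac1{n_1^{i_1}\cdots n_k^{i_k}},
\]
and define $\zts_{p-1}(I)$ in the same way with $n_1\ge\dots\ge n_k$. Hoffman \cite{H} proved a duality theorem for these sums mod $p$, and used it to find generators for the sums of each weight $n\le9$, valid for all $p>n+1$. He conjectured that the least number of sums needed in this range of primes is $P_n$, where $P_1=P_2=0$, $P_3=1$ and $P_n=P_{n-2}+P_{n-3}$.

If finitely many unspecified primes are discarded, then $P_n$ is known to be an upper bound. This was announced by Akagi, Hirose and Yasuda, using a formula proved by Jarossay \cite{J}. Recently Seki \cite{S1} proved Zhao's conjecture that the strings $(1,2,k_1,\dots,k_s)$ with $k_i\in\{2,3\}$ give generators. His theorem is the counterpart of Brown's theorem \cite{B} that the strings of 2's and 3's span the real multiple zeta values. Hirose \cite{Hi2} has sharpened Brown's theorem by showing that only odd denominators are needed. Seki observed that the corresponding statement for Zhao's strings is false: for example, $\zt_{p-1}(3,1,2)\equiv\frac12\zt_{p-1}(1,2,3)$.

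In this paper we control the denominators, and with them the range of primes. We use the set
\[
\mathcal K_n=\{(1,k_1,\dots,k_s,2)\ :\ s\ge0,\ k_i\in\{2,3\},\ k_1+\dots+k_s=n-3\},
\]
which has $P_n$ elements. Call a prime $p>n+1$ \emph{$n$-regular} if it divides the numerator of no Bernoulli number $B_{p-j}$ with $j$ odd and $3\le j\le n$. Every regular prime $p>n+1$ is $n$-regular. In \S4 we define a positive integer $\Delta_n$ as an explicit determinant built from binomial coefficients. Throughout, $n\ge3$ in the statements of results about $\mathcal K_n$.

\begin{thm}\label{main1}
For each composition $I$ of weight $n$ there are rational numbers $c(I,K)$ such that
\[
\zt_{p-1}(I)\equiv\sum_{K\in\mathcal K_n}c(I,K)\,\zt_{p-1}(K)\mod p
\]
for every prime $p>n+1$ not dividing their denominators. These denominators are odd, and any $n$-regular prime that divides one of them divides $\Delta_n$.
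\end{thm}

Exceptional primes do occur (see \S6). The next result removes them in two ways.

\begin{thm}\label{main2}
Let $n\ge3$.
\begin{itemize}
\item[1.] There are $P_n$ integral combinations of weight-$n$ sums such that each weight-$n$ sum is congruent to a fixed integral combination of them for every prime $p>n+1$.
\item[2.] There is a set of at most $(n+1)P_n$ weight-$n$ sums such that each weight-$n$ sum is congruent to a fixed rational combination of them for every $n$-regular prime $p$. No such prime divides a denominator.
\end{itemize}
\end{thm}

Several of Hoffman's generators are products of sums of lower weight. To extend this feature to all weights, write $\{2\}^j$ for $j$ repetitions of 2, and for a composition $\bb=(b_1,\dots,b_r)$ put
\begin{equation}\label{Kb}
K(\bb)=(1,\{2\}^{b_1-1},3,\{2\}^{b_2-1},3,\dots,3,\{2\}^{b_r-1},2).
\end{equation}
We call $\bb$ \emph{Lyndon} if it is lexicographically strictly greater than each of its $r-1$ nontrivial cyclic rotations.

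\begin{thm}\label{main3}
For all but finitely many $p$, each sum $\zt_{p-1}(I)$ is congruent to a fixed polynomial over $\Q$, homogeneous of weight $|I|$, in the sums $\zt_{p-1}(K(\bb))$ with $\bb$ Lyndon.
\end{thm}

The motivic lifts of the generators in Theorem \ref{main1} are linearly independent, and those in Theorem \ref{main3} are algebraically independent. So neither list can be shortened by motivic relations.

Our results fall short of Hoffman's conjecture in two respects. We do not show that $P_n$ \emph{individual} sums suffice for all $p>n+1$. We also prove no lower bound for the sums themselves; for recent nonvanishing results see \cite{M,Ba}.

The 2-adic triangularity argument, and its use with Lyndon words, are due to Brown \cite{B}. Seki \cite{S1} adapted the triangularity argument to Zhao's strings. We combine it with Hirose's closed-path expression for symmetric multiple zeta values \cite{Hi1}; such a combination is also reported in the introduction of \cite{S2}. We use Charlton's block decomposition \cite{Ch}, whose associated filtration is studied in \cite{K}. Part (1) of Theorem \ref{main2} is a short deduction from the ingredients used by Akagi, Hirose and Yasuda. The control of denominators rests on the fact that Chatzistamatiou's bound for $p$-adic multiple zeta values \cite{C} is attained by a suitable multiple of each odd zeta value, both when $p=2$ and when $p$ is $n$-regular. We do not use Hirose's theorem from \cite{Hi2}.

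In \S2 we state the motivic and $p$-adic facts we need and draw two consequences. In \S3 we compute the derivations of symmetric values in terms of blocks, and in \S4 we apply this to the strings (\ref{Kb}). The three theorems are proved in \S5, and \S6 contains examples.

\section{Motivic Values and Their $p$-adic Periods}
Let $\A=\bigoplus_{n\ge0}\A_n$ be the graded Hopf algebra of motivic multiple zeta values modulo $\zt(2)$. For a sequence $a_0a_1\cdots a_{n+1}$ of 0's and 1's, let $\<a_0a_1\cdots a_{n+1}\>\in\A_n$ be the regularized motivic iterated integral of the forms $dt/(t-a_1),\dots,dt/(t-a_n)$ from $a_0$ to $a_{n+1}$. Put $z(\emptyset)=1$ and
\[
z(i_1,\dots,i_k)=(-1)^k\<0\,10^{i_k-1}\cdots10^{i_1-1}\,1\>.
\]
Let $\Lambda_0=\Z$. For $n\ge1$ let $\Lambda_n$ be the $\Z$-span of the $z(I)$ with $|I|=n$ and $i_1>1$; it is a lattice in $\A_n$. We take the following facts from \cite{B}.
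\begin{itemize}
\item[A1.] $\<a_0\cdots a_{n+1}\>$ is 1 if $n=0$, and is 0 if $n\ge1$ and $a_0=a_{n+1}$. It is unchanged when 0 and 1 are exchanged, and is multiplied by $(-1)^n$ when the sequence is reversed.
\item[A2.] The shuffle product, the shuffle regularization and Goncharov's coproduct are given by formulas with integer coefficients. Hence $\Lambda=\bigoplus\Lambda_n$ is a ring containing every $\<a_0\cdots a_{n+1}\>$, and the coproduct maps $\Lambda$ into $\Lambda\otimes\Lambda$.
\item[A3.] $\A$ is isomorphic to the shuffle Hopf algebra on letters $f_1,f_2,\dots$, with the deconcatenation coproduct, where $f_m$ has weight $2m+1$. We fix an isomorphism, scaled so that
\[
f_m=4^{1-m}m\,z(2m+1).
\]
Let $\partial_m$ be the derivation that deletes an initial $f_m$ from a word and kills all other words. Then
\[
\partial_m\<a_0\cdots a_{n+1}\>=\sum_{i=0}^{n-2m-1}\partial_m\<a_i\cdots a_{i+2m+2}\>\cdot\<a_0\cdots a_ia_{i+2m+2}\cdots a_{n+1}\>.
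\]
\item[A4.] For $m\ge1$ we have $\<00(10)^m1\>=2z(2m+1)$. For $u,v\ge0$ with $u+v+1=m$, the motivic form of Zagier's formula \cite{Z} gives
\[
\<0(10)^u100(10)^v1\>=2\left[\binom{2m}{2u+2}-(1-4^{-m})\binom{2m}{2v+1}\right]z(2m+1).
\]
\end{itemize}

For each prime $p$ there are two $\Q$-algebra homomorphisms $\delta_p,\varphi_p:\A\to\Q_p$, which give the $p$-adic multiple zeta values of Deligne and of Furusho respectively \cite{F2,Y}. We normalize $\delta_p$ as in \cite{R}. They have the following properties.
\begin{itemize}
\item[P1.] (Yasuda and Jarossay; see \cite[\S2.1]{R} and \cite{J}.) For every $I=(i_1,\dots,i_k)$,
\[
\delta_p(z(I))\in\sum_{t\ge0}\frac{p^t}{(|I|+t)!}\Z_p,
\]
and there is a convergent expansion
\begin{multline*}
\zt_{p-1}(I)=\sum_{j=0}^k(-1)^{i_1+\dots+i_j}\sum_{l_1,\dots,l_j\ge0}\ \prod_{h=1}^j\binom{i_h+l_h-1}{l_h}p^{l_h}\\
\times\delta_p\bigl(z(i_j+l_j,\dots,i_1+l_1)\,z(i_{j+1},\dots,i_k)\bigr).
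\end{multline*}
\item[P2.] (Chatzistamatiou \cite{C}.) For all primes $p$, including 2, $\varphi_p(\Lambda_j)$ lies in the ideal of $\Z_p$ generated by the $p^i/i!$ with $i\ge j$.
\item[P3.] (Coleman \cite{Co}; see \cite{F1}.) For $j\ge2$,
\[
\varphi_p(z(j))=(1-p^{-j})^{-1}L_p(j,\omega^{1-j}),
\]
where $L_p$ is the Kubota--Leopoldt $L$-function and $\omega$ is the Teichm\"uller character.
\end{itemize}

The symmetric value attached to $I$ is
\[
S(I)=\sum_{j=0}^k(-1)^{i_1+\dots+i_j}z(i_j,\dots,i_1)\,z(i_{j+1},\dots,i_k)\in\Lambda_{|I|}.
\]
\begin{thm}\label{transfer}
If $p>|I|+1$, then $\delta_p(S(I))\in\Z_p$ and $\zt_{p-1}(I)\equiv\delta_p(S(I))\mod p$.
\end{thm}
\begin{proof}
For $0\le w\le p-2$ and $t\ge0$ we have
\begin{equation}\label{val}
v_p\bigl(p^t/(w+t)!\bigr)\ge\min(t,1).
\end{equation}
This is clear if $w+t<p$. Otherwise $t\ge2$, and
\[
v_p((w+t)!)\le\frac{w+t-1}{p-1}\le1+\frac{t-2}{p-1}\le t-1.
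\]
By (\ref{val}) and the first part of (P1), every term of the expansion in (P1) lies in $\Z_p$, and those with $l_1+\dots+l_j\ge1$ lie in $p\Z_p$. The remaining terms add up to $\delta_p(S(I))$.
\end{proof}
The conclusion fails for $p=n+1$ and $I=(n)$, since then $S(n)=0$ and $\zt_{p-1}(n)\equiv-1$.

\begin{thm}\label{forms}
Let $p$ be 2 or an $n$-regular prime, and let $3\le2m+1\le n$. There is a $\Q$-linear map $\lambda_m:\A_{2m+1}\to\Q_p$ with $\lambda_m(\Lambda_{2m+1})\subset\Z_p$ and $\lambda_m(f_m)=1$.
\end{thm}
\begin{proof}
Put $j=2m+1$. We show that $\lambda_m=\varphi_p/\varphi_p(f_m)$ is defined and has these properties.

Suppose $p$ is $n$-regular. By (P2) and (\ref{val}), $\varphi_p(\Lambda_j)\subset p^j\Z_p$. The Kummer congruences give $L_p(j,\omega^{1-j})\equiv B_{p-j}/j\not\equiv0\mod p$. Since $4^{1-m}m$ is a $p$-adic unit, (P3) gives $v_p(\varphi_p(f_m))=j$, as required.

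Now let $p=2$. By (P2), $\varphi_2(\Lambda_j)\subset2\Z_2$. The character $\omega^{1-j}$ is trivial. For even $k\ge2$, the number
\[
L_2(1-k,1)=-(1-2^{k-1})B_k/k
\]
has valuation $-1-v_2(k)$ by the von Staudt--Clausen theorem. Letting $k$ tend 2-adically to $-2m$, we get $v_2(L_2(j,1))=-2-v_2(m)$. So by (P3),
\[
v_2(\varphi_2(f_m))=(2-2m+v_2(m))+(2m+1)+(-2-v_2(m))=1.\qedhere
\]
\end{proof}

\section{Symmetric Values and Blocks}
A \emph{closed sequence} of weight $n\ge0$ is a sequence $a=a_0\cdots a_{n+2}$ of 0's and 1's with $a_0=a_{n+2}=0$. Put
\[
J(a)=\sum_{i:\,a_i=1}\<a_0\cdots a_i\>\<a_i\cdots a_{n+2}\>\in\Lambda_n.
\]
Thus $J(010)=1$. To $I=(i_1,\dots,i_k)$ we attach the closed sequence
\[
a(I)=01\,0^{i_1-1}1\cdots0^{i_k-1}1\,0.
\]
At its $(j+1)$st 1, the first factor in $J$ is $(-1)^jz(i_j,\dots,i_1)$. By reversal, the second is $(-1)^{i_{j+1}+\dots+i_k+k-j}z(i_{j+1},\dots,i_k)$. Hence
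\begin{equation}\label{JS}
J(a(I))=(-1)^{|I|+k}S(I).
\end{equation}

An \emph{$m$-window} of $a$ is a run $w$ of $2m+3$ consecutive terms. Let $a/w$ be the sequence left when the $2m+1$ interior terms of $w$ are deleted.
\begin{thm}\label{der}
If $a$ is closed of weight at least $2m+1$, then
\[
\partial_mJ(a)=\sum_w\partial_m\<w\>\cdot J(a/w),
\]
where $w$ runs over the $m$-windows of $a$.
\end{thm}
\begin{proof}
Apply the Leibniz rule and (A3) to the term of $J(a)$ indexed by $i$. The windows that occur are those lying in $a_0\cdots a_i$ or in $a_i\cdots a_{n+2}$, that is, those whose interior avoids position $i$. Now fix $w$. The sum over the positions $i$ outside its interior with $a_i=1$ is $\partial_m\<w\>\cdot J(a/w)$.
\end{proof}

Cut a sequence between every two equal adjacent terms. The pieces are its \emph{blocks}. By (A1), $\<w\>$ depends only on the list of block lengths of $w$. For $l\ge0$ put
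\[
\gamma_m(l)=\begin{cases}4^m\binom{2m}{l-1},&l\text{ odd},\\[2pt](4^m-1)\binom{2m}{l-1},&l\text{ even}.\end{cases}
\]
Then $\gamma_m(l)=0$ for $l=0$ and for $l\ge2m+2$, and $\gamma_m(l)=\gamma_m(2m+2-l)$ for $0\le l\le2m+2$.

If $w$ has two blocks, of lengths $l$ and $2m+3-l$, then
\begin{equation}\label{two}
\partial_m\<w\>=\frac{\gamma_m(l)-\gamma_m(l-1)}{2m}.
\end{equation}
For $l=1$ and $l=2u+3$ this is (A4), because $\binom{2m}{2v+1}=\binom{2m}{2u+1}$ and $\partial_mz(2m+1)=4^{m-1}/m$. Both sides change sign when $l$ is replaced by $2m+3-l$, and this gives the case of even $l$.

Write $J[l_0,\dots,l_r]$ for $J(a)$ when the closed sequence $a$ has block lengths $l_0,\dots,l_r$. Let $F_r$ be the $\Q$-span of all $J(a)$ with at most $r+1$ blocks, so that $F_r=0$ for $r<0$.
\begin{thm}\label{merge}
We have $\partial_mF_r\subset F_{r-1}$. In weight at least $2m+1$, and modulo $F_{r-2}$,
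\[
\partial_mJ[l_0,\dots,l_r]\equiv\sum_i\frac{\gamma_m(l_{i-1})-\gamma_m(l_i)}{2m}\,J[l_0,\dots,l_{i-1}+l_i-2m-1,\dots,l_r],
\]
where the sum is over $1\le i\le r$ with $l_{i-1}+l_i\ge2m+3$.
\end{thm}
\begin{proof}
In weight less than $2m+1$ the derivation $\partial_m$ is zero. Otherwise we use Theorem \ref{der}. A window has odd length. If it contains an even number of cuts, its end terms are equal and it contributes 0. If it contains an odd number of cuts, its end terms differ, so passing to $a/w$ removes those cuts and creates none. This proves the first statement. It also shows that, modulo $F_{r-2}$, only windows with exactly one cut contribute.

Windows containing only the $i$th cut exist exactly when $l_{i-1}+l_i\ge2m+3$. They all give the same quotient, in which the two blocks are merged into one of length $l_{i-1}+l_i-2m-1$. The length $l$ of the first block of such a window runs from $\max(1,2m+3-l_i)$ to $\min(l_{i-1},2m+2)$. The numerators in (\ref{two}) therefore telescope to
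\[
\gamma_m\bigl(\min(l_{i-1},2m+2)\bigr)-\gamma_m\bigl(\max(0,2m+2-l_i)\bigr)=\gamma_m(l_{i-1})-\gamma_m(l_i).\qedhere
\]
\end{proof}

\section{A Triangular Family}
Let $\W_n$ be the set of compositions $\bb=(b_1,\dots,b_r)$ with $\sum(2b_i+1)=n$, and write $\ell(\bb)=r$. The map (\ref{Kb}) is a bijection from $\W_n$ to $\mathcal K_n$. For $\mm=(m_1,\dots,m_s)\in\W_n$, the linear form
\[
\partial_\mm=\partial_{m_s}\cdots\partial_{m_1}:\A_n\to\Q
\]
extracts the coefficient of $f_{m_1}\cdots f_{m_s}$. These words are a basis of $\A_n$, so $\dim\A_n=P_n$. By Theorem \ref{merge}, elements of $F_r$ involve only words of length at most $r$.

Put $J_\bb=J(a(K(\bb)))$, which is $\pm S(K(\bb))$ by (\ref{JS}). Reading off the blocks gives
\begin{equation}\label{blocks}
J_\bb=\begin{cases}J[2,\,2b_1+2],&r=1,\\ J[2,\,2b_1,\,2b_2+1,\dots,2b_{r-1}+1,\,2b_r+3],&r\ge2.\end{cases}
\end{equation}
In particular $\partial_\mm J_\bb=0$ if $\ell(\mm)>\ell(\bb)$.

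For $\bb,\mm\in\W_n$ of the same length $r$, define an integer $U(\bb,\mm)$ as follows. Start with the list of block lengths in (\ref{blocks}). At step $j=1,\dots,r$, choose adjacent entries $l,l'$ with $l+l'\ge2m_j+3$, replace them by $l+l'-2m_j-1$, and record the factor $\gamma_{m_j}(l)-\gamma_{m_j}(l')$. Then $U(\bb,\mm)$ is the sum, over all sequences of choices, of the product of the $r$ factors. Put $U(\bb,\mm)=0$ when the lengths differ, and let
\[
\Delta_n=\bigl|\det\bigl(U(\bb,\mm)\bigr)_{\bb,\mm\in\W_n}\bigr|.
\]
Since $J[3]=1$, Theorem \ref{merge} gives
\begin{equation}\label{U}
\partial_\mm J_\bb=\frac{U(\bb,\mm)}{\prod_j2m_j}\qquad\text{whenever }\ell(\mm)\ge\ell(\bb).
\end{equation}
We order compositions of the same length lexicographically.

\begin{thm}\label{tri}
Let $\bb,\mm\in\W_n$ have the same length. Then $\partial_\mm J_\bb$ is 2-integral. It is even if $\mm<\bb$ and odd if $\mm=\bb$.
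\end{thm}
\begin{proof}
Write $g_m(l)=\gamma_m(l)/2m$. For odd $l$ we have $v_2(g_m(l))\ge2m-1-v_2(m)\ge1$. For $l=2u>0$,
\[
g_m(2u)=\frac{4^m-1}{2u-1}\binom{2m-1}{2u-2}.
\]
This is 2-integral, vanishes for $u>m$, and equals the odd number $4^m-1$ for $u=1$ and for $u=m$. So all the coefficients in Theorem \ref{merge} are 2-integral, and merging two blocks of odd length has an even coefficient.

We use induction on $r=\ell(\bb)$. If $r=1$, then $\mm=\bb$ and
\begin{equation}\label{r1}
\partial_{b_1}J_{(b_1)}=g_{b_1}(2)-g_{b_1}(2b_1+2)=4^{b_1}-1.
\end{equation}
Let $r\ge2$. In (\ref{blocks}) only the first two blocks have even length. If these are merged at the first step, then $r\ge2$ blocks remain, all of odd length, and the next step has an even coefficient. So modulo 2 the first step must merge the second and third blocks, and its coefficient is congruent to $g_{m_1}(2b_1)$. This is 0 if $m_1<b_1$. If $m_1=b_1$ it is odd, the merge is allowed, and the new list is the list (\ref{blocks}) for $(b_2,\dots,b_r)$. The induction hypothesis completes the proof.
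\end{proof}

\begin{thm}\label{basis}
We have $0<\Delta_n\le n^{nP_n}$, and the $S(K)$ with $K\in\mathcal K_n$ form a basis of $\A_n$.
\end{thm}
\begin{proof}
The matrix $(\partial_\mm J_\bb)$ is block triangular with respect to length, and its diagonal blocks have odd determinant by Theorem \ref{tri}. So the $J_\bb$ form a basis, and $\Delta_n\ne0$ by (\ref{U}).

For the upper bound, note that $\Delta_3=6$, and let $n\ge4$. Fix $\bb$ of length $r$ and put $N=(n-r)/2$. Since $0\le\gamma_m(l)\le16^m$, we have $|U(\bb,\mm)|\le r!\,16^N=r!\,4^{n-r}$. There are $\binom{N-1}{r-1}$ elements of $\W_n$ of length $r$, and $\binom{N-1}{r-1}r!\le n^r$. So the absolute values in each row of $U$ add up to at most $n^r4^{n-r}\le n^n$, and the bound follows.
\end{proof}

\begin{thm}\label{lyn}
$\A$ is the polynomial algebra on the $S(K(\bb))$ with $\bb$ Lyndon.
\end{thm}
\begin{proof}
Our Lyndon compositions are the Lyndon words for the reversed order on the positive integers. We use two standard facts \cite[Chapters 5 and 6]{Re}. First, the shuffle algebra is polynomial on the Lyndon words. Second, the standard Lie bracketing of a Lyndon composition $\mm$ equals $\mm$ plus an integral combination of rearrangements $\mm'$ of $\mm$ with $\mm'<\mm$ in our ordering.

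For Lyndon $\mm\in\W_n$, let $\Pi_\mm$ be the corresponding combination of $\partial_\mm$ and the $\partial_{\mm'}$. It is an iterated commutator of derivations, so the form $\Pi_\mm:\A_n\to\Q$ kills all products of elements of positive weight. We have $\Pi_\mm J_\bb=0$ if $\ell(\mm)>\ell(\bb)$. For equal lengths, Theorem \ref{tri} shows that $\Pi_\mm J_\bb$ is 2-integral, even if $\mm<\bb$, and odd if $\mm=\bb$.

Hence the matrix $(\Pi_\mm J_\bb)$, indexed by the Lyndon elements of $\W_n$, is invertible. The $J_\bb$ with $\bb$ Lyndon are therefore independent modulo products. By the first fact they form a basis modulo products in each weight, and so they are polynomial generators.
\end{proof}

\section{Integrality and Mod $p$ Results}
Let $\Gamma_n\subset\Lambda_n$ be the $\Z$-span of the $S(K)$ with $K\in\mathcal K_n$. It has finite index by Theorem \ref{basis}.
\begin{thm}\label{index}
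The index $[\Lambda_n:\Gamma_n]$ is odd. For every $n$-regular prime $p$,
\[
v_p\bigl([\Lambda_n:\Gamma_n]\bigr)\le v_p(\Delta_n).
\]
\end{thm}
\begin{proof}
Let $p$ be 2 or $n$-regular, and take the maps $\lambda_m$ of Theorem \ref{forms}. For $\mm=(m_1,\dots,m_s)\in\W_n$, define $\lambda_\mm:\A_n\to\Q_p$ by taking the component of the iterated coproduct in $\A_{2m_1+1}\otimes\dots\otimes\A_{2m_s+1}$ and applying $\lambda_{m_1}\otimes\dots\otimes\lambda_{m_s}$. By (A2), $\lambda_\mm(\Lambda_n)\subset\Z_p$.

A word of length at most $s$ can be cut into $s$ nonempty pieces only if each piece is a single letter. Since $\lambda_m(f_m)=1$, the forms $\lambda_\mm$ and $\partial_\mm$ agree on such words. Thus $\lambda_\mm J_\bb=\partial_\mm J_\bb$ whenever $\ell(\mm)\ge\ell(\bb)$. So the matrix $E=(\lambda_\mm J_\bb)$ is block triangular, with the same diagonal blocks as $(\partial_\mm J_\bb)$. If $p=2$, then $v_2(\det E)=0$ by Theorem \ref{tri}. If $p$ is $n$-regular, then $v_p(\det E)=v_p(\Delta_n)$ by (\ref{U}).

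Since $\det E\ne0$, the forms $\lambda_\mm$ together embed $\Lambda_n\otimes\Z_p$ in $\Z_p^{\W_n}$. The image of the sublattice $\Gamma_n\otimes\Z_p$ has index $p^{v_p(\det E)}$ in $\Z_p^{\W_n}$. Hence $v_p([\Lambda_n:\Gamma_n])\le v_p(\det E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{basis}, write $S(I)=\sum_Kc(I,K)S(K)$. Since $S(I)\in\Lambda_n$, the denominator of each $c(I,K)$ divides $[\Lambda_n:\Gamma_n]$. The assertions about denominators follow from Theorem \ref{index}. The congruence follows on applying $\delta_p$ and Theorem \ref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $M_n$ be the $\Z$-span of all $S(I)$ with $|I|=n$. Then $\Gamma_n\subset M_n\subset\Lambda_n$, so $M_n$ is free of rank $P_n$. Choose a basis. Each basis element is an integral combination of the $S(I)$, and each $S(I)$ is an integral combination of the basis elements. Theorem \ref{transfer} turns these identities into congruences for every $p>n+1$. This proves part (1).

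For part (2), start with the set $\mathcal K_n$, and let $\Gamma$ denote the $\Z$-span of the $S(K)$ for $K$ in the current set. If an $n$-regular prime $p$ divides $[M_n:\Gamma]$, then some $S(I)$ has order divisible by $p$ in $M_n/\Gamma$. Adjoin this $I$ to the set. The index is then divided by a multiple of $p$, and $p\ge n+2$.

By Theorem \ref{index}, the part of $[M_n:\Gamma_n]$ composed of $n$-regular primes divides $\Delta_n$. So the number $t$ of steps satisfies $(n+2)^t\le\Delta_n\le n^{nP_n}$, and $t\le nP_n$. When the process stops, every $S(I)$ is a combination of the chosen elements with denominators prime to all $n$-regular primes. Now apply Theorem \ref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Theorem \ref{lyn}, $S(I)$ is a homogeneous polynomial over $\Q$ in the $S(K(\bb))$ with $\bb$ Lyndon. Let $p>|I|+1$ be prime to the denominators of its coefficients. Apply the homomorphism $\delta_p$ and Theorem \ref{transfer}.
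\end{proof}

\begin{remark}
By Theorems 3.1 and 4.5 of \cite{H}, $\zts_{p-1}(K)$ is congruent to $\pm\zt_{p-1}(K)$ plus products of sums of lower weight. So the $\zts_{p-1}(K(\bb))$ with $\bb$ Lyndon are also multiplicative generators. By Hoffman's duality theorem, so are the sums $\zts_{p-1}(K(\bb)^*)$ for the dual strings, all of whose parts are 1 or 2.
\end{remark}

\section{Calculations in Low Weights}
Here $p>n+1$, and we abbreviate $\zt_{p-1}(1,3,2)$ to $\zt_{132}$, and so on. The multiplicative generators through weight 12 are as follows.
\begin{center}
\begin{tabular}{|c|l||c|l|}\hline
$n$&generators&$n$&generators\\ \hline
3&$\zt_{12}$&9&$\zt_{12222}$\\
5&$\zt_{122}$&10&$\zt_{12232}$\\
7&$\zt_{1222}$&11&$\zt_{122222}$, $\zt_{12332}$\\
8&$\zt_{1232}$&12&$\zt_{122232}$, $\zt_{122322}$\\ \hline
\end{tabular}
\end{center}

Equation (\ref{r1}) corresponds to the known congruence \cite{HPT}
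\begin{equation}\label{hpt}
\zt_{p-1}(1,\{2\}^m)\equiv(-1)^m\frac{4m(1-4^{-m})}{2m+1}B_{p-2m-1}\mod p.
\end{equation}
Thus $\zt_{122}\equiv\frac32B_{p-5}$ and $\zt_{1222}\equiv-\frac{27}{16}B_{p-7}$. These generators absorb the powers of 2 in the congruences $\zts_{311}\equiv-\frac12B_{p-5}$ and $\zts_{4111}\equiv\frac{27}{16}B_{p-7}$ recorded in \cite[\S7]{H}.

In weight 8 we have $\W_8=\{(1,2),(2,1)\}$, with block lengths $[2,2,7]$ and $[2,4,5]$. The rule of \S4 gives
\[
U=8\begin{pmatrix}45&45\\60&33\end{pmatrix},\qquad\Delta_8=2^6\cdot3^5\cdot5.
\]
Theorems 6.3 and 7.4 of \cite{H} express Hoffman's two generators in terms of ours:
\[
B_{p-3}B_{p-5}\equiv\frac23\zt_{1322},\qquad
\zts_{611}\equiv-\frac4{27}\zt_{1232}-\frac2{81}\zt_{1322}.
\]
The denominators are odd, in agreement with Theorem \ref{main1}.

In weight 9 the generators are $\zt_{12222}$ and $\zt_{1332}$, and $\Delta_9=2040\cdot216$. The only prime factor of $\Delta_9$ greater than 10 is 17. This prime does occur in a denominator: by (\ref{hpt}), $\zt_{81}\equiv B_{p-9}\equiv\frac{48}{85}\zt_{12222}$ for $p\ne17$. So the exceptional primes in Theorem \ref{main1} cannot be removed without changing the generating set.

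\end{document}
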